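\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\id}{\mathrm{id}}

\title{Sharp Sobolev conditions for local conformal flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the range of Sobolev exponents in which the Weyl--Schouten theorem holds. In dimensions $n\geq4$, a vanishing Weyl tensor implies local conformal flatness for all uniformly elliptic $W^{1,p}$ metrics precisely when $p\geq n$. For continuous or VMO metrics any $p>2$ suffices, and for Dini continuous metrics one can take $p=2$. In dimension three we prove the corresponding result for the Cotton tensor of an $H^{3/2}$ metric.
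\end{abstract}

\maketitle

\section{Introduction}

By the Weyl--Schouten theorem, a $C^3$ Riemannian metric is locally conformally flat if its Weyl tensor ($n\geq4$) or its Cotton tensor ($n=3$) vanishes \cite[Chapter 4]{Aubin}. Iwaniec and Martin \cite[Section 2.7]{IM} and Liimatainen and Salo \cite{LS} asked whether this remains true for metrics of very low regularity. We begin by formulating the problem.

A \emph{metric} will be a measurable field $g=(g_{ab})$ of symmetric matrices on an open subset of $\R^n$ such that, for some $\Lambda\geq1$,
\begin{equation}\label{elliptic}
\Lambda^{-1}I\leq g\leq\Lambda I .
\end{equation}
Function spaces are local unless a domain is indicated. For a smooth metric, the Schouten, Cotton and Weyl tensors are
\begin{gather*}
P_{ab}=\frac1{n-2}\Big(R_{ab}-\frac{R}{2(n-1)}g_{ab}\Big),\qquad \cC_{abc}=\nabla_aP_{bc}-\nabla_bP_{ac},\\
W_{abcd}=R_{abcd}+P_{ac}g_{bd}-P_{bc}g_{ad}+P_{bd}g_{ac}-P_{ad}g_{bc}.
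\end{gather*}
In coordinates the Weyl tensor has the form
\begin{equation}\label{divform}
W(g)=\partial(\mathcal A(g)\partial g)+\mathcal Q(g)(\partial g,\partial g)
\end{equation}
with smooth functions $\mathcal A$ and $\mathcal Q$. Thus, as observed in \cite{LS}, it is a well defined distribution for every $W^{1,2}$ metric. The Cotton tensor contains products $\partial g\,\partial^2g$, and for $n=3$ it is defined when $g\in H^{3/2}$ (see Section \ref{sec_cotton}).

We say that $g$ is \emph{conformally flat near} $x_0$ if some quasiconformal homeomorphism $f$, defined near $x_0$, solves the Beltrami system
\begin{equation}\label{beltrami}
Df^t\,Df=J_f^{2/n}\,\abs g^{-1/n}g\quad\text{a.e.}
\end{equation}
Here $J_f=\det Df\geq0$ and $\abs g=\det g$. The components of $f$ are then $n$-harmonic coordinates in which $g_{ab}=c\,\delta_{ab}$. If $g\in C^\alpha$ with $0<\alpha<1$, such a map is automatically a $C^{1+\alpha}$ diffeomorphism \cite[Theorem 1.2]{JLS}, so the definition agrees with the usual one.

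Our first result answers the question in the scale of $W^{1,p}$ metrics.

\begin{thm}\label{thm_sharp}
Let $n\geq4$ and $2\leq p\leq\infty$. All $W^{1,p}$ metrics in dimension $n$ with $W(g)=0$ are locally conformally flat if and only if $p\geq n$.
\end{thm}

Since $W^{1,n}\subset\mathrm{VMO}$, the positive half is contained in the next theorem. It shows that once the oscillation of the metric is small, the required integrability does not depend on the dimension.

\begin{thm}\label{thm_flat}
A metric $g$ defined near $x_0\in\R^n$ is conformally flat near $x_0$ in each of the following cases.
\begin{enumerate}
\item[(a)] $n\geq4$, $g\in W^{1,p}\cap\mathrm{VMO}$ for some $p>2$, and $W(g)=0$. In place of $g\in \mathrm{VMO}$, it is enough that $\norm g_{\mathrm{BMO}(Q)}\leq\eps_0(n,p,\Lambda)$ for some cube $Q$ centered at $x_0$.
\item[(b)] $n\geq4$, $g\in W^{1,2}$ is Dini continuous, and $W(g)=0$.
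\item[(c)] $n=3$, $g\in H^{3/2}$, and $\cC(g)=0$.
\end{enumerate}
\end{thm}

The negative half comes from the following examples.

\begin{thm}\label{thm_example}
Let $n\geq3$ and $2\leq p<n$. There are a metric $g\in W^{1,p}(B)\cap W^{2,p/2}(B)$ on the unit ball and a Cantor set $\Sigma\subset B$ of dimension less than $n-p$ with the following properties.
\begin{enumerate}
\item[(a)] In $B\setminus\Sigma$ the metric is smooth and locally conformally flat. If $n\geq4$, then $W(g)=0$ in all of $B$.
\item[(b)] On any ball in $B$ that meets $\Sigma$, every $W^{1,n}$ solution of \eqref{beltrami} is constant.
\end{enumerate}
\end{thm}

Liimatainen and Salo \cite[Theorem 1.3]{LS} proved the Weyl--Schouten theorem for $C^r_*$ metrics, with $r>1$ if $n\geq4$ and $r>2$ if $n=3$. The closest earlier result is due to Julin, Liimatainen and Salo \cite{JLS}, who treated $W^{1,n}\cap C^\alpha$ metrics for $n\geq4$. Part (a) of Theorem \ref{thm_flat} removes their continuity assumption. Part (b) shows that if it is kept, then $W^{1,n}$ can be replaced by $W^{1,2}$, the class needed to define \eqref{divform}. Avalos, Cogo and Royo Abrego \cite{ACR1}, \cite{ACR2} have recently proved global regularity theorems for $W^{2,q}$ conformal classes on compact manifolds, with $q>n/2$ if $n\geq4$ and $q>2$ if $n=3$. For the flatness problem, Theorem \ref{thm_flat} covers $q\geq n/2$ in all dimensions, and Theorem \ref{thm_example} excludes $q<n/2$ when $n\geq4$.

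Let us compare the methods. The works above, and also \cite{LL}, choose a gauge in which the curvature equation is elliptic, using $n$-harmonic coordinates or harmonic coordinates for a conformal metric. They then apply elliptic regularity. We fix the gauge one scale at a time instead. Starting from a mollification of $g$, we repeatedly double the scale on which the metric is smooth, by means of a diffeomorphism, a conformal factor and a correction controlled by the Weyl tensor. The use of a homotopy formula in such an iteration is familiar from Webster's proof of the Newlander--Nirenberg theorem \cite{Webster}. The quadratic errors are summed by a Carleson measure estimate modelled on \cite{KT}, \cite{KL}. For $n=3$ we integrate the structure equations directly, with the help of a theorem of Bourgain and Brezis \cite{BB}.

Theorem \ref{thm_example} is proved by constructing a bounded quasiregular map for which $\Sigma$ is not removable. Nonremovable Cantor sets of small dimension in $\R^3$ were found by Rickman \cite{RickmanCantor}. Here the map must also be a local diffeomorphism off $\Sigma$, and $n$ is arbitrary. Our construction starts from a map resembling the wrinkles of Eliashberg and Mishachev \cite{EM}.

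One borderline case is left open. We do not know whether the Dini condition in Theorem \ref{thm_flat}(b) can be weakened to continuity or to VMO.

\section{Linearized computations and smoothing}\label{sec_linear}

We first recall the structure equations of a $C^4$ metric. Let $\theta=g^{1/2}dx$ be its orthonormal coframe, $\omega^{ab}$ the connection forms and $D$ the exterior covariant derivative. We regard $P$ as a vector valued $1$-form $P^a$, and $W$ and $\cC$ as $2$-forms $W^{ab}$ and $\cC^a=DP^a$. Then $P^a\wedge\theta^a=0$ and
\begin{equation}\label{structure}
\begin{gathered}
d\theta^a+\omega^{ab}\wedge\theta^b=0,\\
d\omega^{ab}+\omega^{ac}\wedge\omega^{cb}=W^{ab}+\theta^a\wedge P^b-\theta^b\wedge P^a .
\end{gathered}
\end{equation}
Differentiation gives the Bianchi identities
\begin{equation}\label{bianchi}
DW^{ab}=\theta^a\wedge\cC^b-\theta^b\wedge\cC^a,\qquad D\cC^a=W^{ab}\wedge P^b .
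\end{equation}
For the rest of this section $n\geq4$. Contracting the first identity then gives $\cC=c_n\operatorname{div}W$ for a constant $c_n$.

If $w$ is any $4$-tensor, let $\pi w$ be its orthogonal projection onto the algebraic Weyl tensors of $g$. Put $c=c_n\operatorname{div}\pi w$ and
$$
\cB_0^gw=w-\pi w,\quad \cB_1^gw=D(\pi w)^{ab}-\theta^a\wedge c^b+\theta^b\wedge c^a,\quad \cB_2^gw=Dc^a .
$$
For a constant metric $\gamma$, the operator $\cB_i^\gamma$ is homogeneous of order $i$ and has constant coefficients. We write $W'_\gamma$ for the linearization of $W$ at $\gamma$. It annihilates Lie derivatives $\mathcal L_X\gamma$ and multiples $\phi\gamma$. The next lemma is a form of the exactness of the conformal deformation complex \cite{GG}.

\begin{lemma}\label{lem_homotopy}
For $\abs\alpha=3$ there are homogeneous constant coefficient operators $A_\alpha^\gamma$, $B_\alpha^\gamma$, $T_\alpha^\gamma$, $D_{\alpha i}^\gamma$ of orders $2$, $3$, $1$, $3-i$, depending smoothly on $\gamma$, such that
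\begin{align}
\partial^\alpha h&=\mathcal L_{A_\alpha^\gamma h}\gamma+(B_\alpha^\gamma h)\gamma+T_\alpha^\gamma W'_\gamma h,\label{hom1}\\
\partial^\alpha w&=W'_\gamma T_\alpha^\gamma w+\sum_{i=0}^2D_{\alpha i}^\gamma\cB_i^\gamma w\label{hom2}
\end{align}
for all symmetric $2$-tensors $h$ and all $4$-tensors $w$.
\end{lemma}

\begin{proof}
By the linear change of variables $\gamma^{1/2}$ we may take $\gamma=I$. Let $\Gamma$, $R$, $P$, $\cC$ now denote the linearizations in the direction $h$. From $\partial_bh_{ij}=\Gamma_{bi}^j+\Gamma_{bj}^i$ and $R_{aibj}=\partial_a\Gamma_{ib}^j-\partial_i\Gamma_{ab}^j$ we get
$$
\partial_a\partial_bh_{ij}=\partial_i\Gamma_{ab}^j+\partial_j\Gamma_{ab}^i+R_{aibj}+R_{ajbi}.
$$
Apply $\partial_c$ and substitute
$$
R_{aibj}=(W'h)_{aibj}-P_{ab}\delta_{ij}+P_{ib}\delta_{aj}-P_{ij}\delta_{ab}+P_{aj}\delta_{ib}.
$$
The term $\partial_cP_{ab}\delta_{ij}$ is a multiple of $\delta_{ij}$. In each remaining term $P$ carries an index $i$ or $j$, which we exchange with $c$, as in $\partial_cP_{ib}=\partial_iP_{cb}+\cC_{cib}$. The Cotton terms are first derivatives of $W'h$. After symmetrization in $i,j$ the other terms have the form $\partial_iX_j+\partial_jX_i$. This proves \eqref{hom1}.

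Next we show that a smooth $w$ on $\R^n$ with $\cB_0w=\cB_1w=\cB_2w=0$ is of the form $W'h$. Differentiating $w^{ab}\wedge dx^b=0$ gives $dx^a\wedge c^b\wedge dx^b=0$ for all $a$. Hence $c^b\wedge dx^b=0$, because $n\geq4$. We now use the Poincar\'e lemma repeatedly. Write $c^a=dp^a$. The form $p^a\wedge dx^a$ is closed, so it equals $d(q_a\,dx^a)$. Replacing $p^a$ by $p^a-dq_a$, we may assume that it vanishes. Then
$$
\Omega^{ab}=w^{ab}+dx^a\wedge p^b-dx^b\wedge p^a
$$
is closed and satisfies $\Omega^{ab}\wedge dx^b=0$. Thus $\Omega^{ab}=d\omega^{ab}$ with $\omega^{ab}=-\omega^{ba}$, and $\omega^{ab}\wedge dx^b=-de^a$ for some $1$-forms $e^a$. These are the equations \eqref{structure} for the coframe $dx+te$, differentiated at $t=0$. Therefore $w=W'h$, where $h$ is the corresponding variation of the metric.

Applying $W'$ to \eqref{hom1}, we see that $\partial^\alpha-W'T_\alpha$ annihilates the range of $W'$. In particular it annihilates every homogeneous cubic polynomial $w$ with $\nabla^{3-i}\cB_iw=0$ for $i=0,1,2$. The linear map $\nabla^3w\mapsto(\partial^\alpha-W'T_\alpha)w$ therefore factors through $\nabla^3w\mapsto(\nabla^{3-i}\cB_iw)_i$, which is \eqref{hom2}.
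\end{proof}

Let $B_r=B(0,r)$. Multiply a fundamental solution of $\Delta^3$ by a cutoff in $C_c^\infty(B_1)$ that equals one near $0$, and call the product $\Psi$. Put $\psi_\alpha=\frac{3!}{\alpha!}\partial^\alpha\Psi$ and $\eta=\delta_0-\Delta^3\Psi$. Then $\eta\in C_c^\infty(B_1)$, $\int\eta=1$, and
\begin{equation}\label{parametrix}
u-\eta*u=\sum_{\abs\alpha=3}\partial^\alpha(\psi_\alpha*u).
\end{equation}
By Schauder estimates, convolution with $\psi_\alpha$ maps $C^t(B_4)$ boundedly to $C^{t+3}(B_2)$ for noninteger $t>0$. From now on $s=9/2$.

We can now describe one smoothing step. The essential point is that the error in \eqref{step3} is proportional to the Weyl tensor.

\begin{lemma}\label{lem_step}
Let $g\in C^s(\R^n)$ satisfy \eqref{elliptic} with $2\Lambda$ in place of $\Lambda$, and put
$$
a(x)=\norm{\nabla g}_{C^{s-1}(B(x,4))},\qquad w(x)=\norm{W(g)}_{C^{s-2}(B(x,4))}.
$$
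If $\sup a$ is small enough, there are a $C^s$ metric $g^+$, an orientation preserving $C^{s+1}$ diffeomorphism $\Phi$ of $\R^n$, a function $\phi$ and a tensor $Z$ such that $g-Z=e^\phi\Phi^*g^+$ and, on each ball $B(x,1)$,
\begin{gather}
\norm{\Phi-\id}_{C^1}\lesssim a(x),\qquad \abs Z\lesssim w(x)\lesssim a(x),\label{step1}\\
\norm{g^+-\eta*g}_{C^s}\lesssim a(x)^2,\label{step2}\\
\norm{W(g^+)-\eta*W(g)}_{C^{s-2}}\lesssim a(x)w(x).\label{step3}
\end{gather}
The smallness and the constants depend only on $n$ and $\Lambda$. The construction commutes with translations.
\end{lemma}

\begin{proof}
Write $W=W(g)$ and $\bar g=\eta*g$. The latter is a smooth metric when $\sup a$ is small. Define
$$
X=\sum_\alpha A_\alpha^{\bar g}(\psi_\alpha*g),\quad \phi=\sum_\alpha B_\alpha^{\bar g}(\psi_\alpha*g),\quad Z=\sum_\alpha T_\alpha^{\bar g}(\psi_\alpha*W),
$$
where the coefficients are evaluated at $\bar g$ and stand to the left of the derivatives. Let $\Phi=\id+X$.

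Fix $x$, and write $\gamma=g(x)$, $h=g-\gamma$, $a=a(x)$, $w=w(x)$. On $B(x,4)$ we have $h=O(a)$ in $C^s$ and $W=W'_\gamma h+O(a^2)$ in $C^{s-2}$. In particular $w\lesssim a$. On $B(x,3)$ we have $\bar g-\gamma=O(a)$ and $\eta*W=O(w)$ in every $C^m$. The next estimates are on $B(x,2)$. Since $A_\alpha$ and $B_\alpha$ annihilate constants,
$$
\norm X_{C^{s+1}}+\norm\phi_{C^s}\lesssim a,\qquad\norm Z_{C^s}\lesssim w .
$$
This gives \eqref{step1} and shows that $\Phi$ is a diffeomorphism. We set $g^+=\Phi_*(e^{-\phi}(g-Z))$.

Freezing the coefficients at $\gamma$ and using \eqref{hom1} and \eqref{parametrix}, we find
$$
g-Z=\bar g+\mathcal L_X\gamma+\phi\gamma+O(a^2)\quad\text{in }C^s.
$$
The tensor $e^\phi\Phi^*\bar g$ has the same expansion. No derivative is lost here, because $\nabla\bar g=O(a)$ in every $C^m$. Hence $e^{-\phi}(g-Z)-\Phi^*\bar g=O(a^2)$ in $C^s$, and applying $\Phi_*$ gives \eqref{step2}.

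The coefficients of $\cB_i^g-\cB_i^\gamma$ are $O(a)$ in $C^{s-2}$, and so is $P$. Thus \eqref{bianchi} implies that $\cB_i^\gamma W=O(aw)$ in $C^{s-2-i}(B(x,4))$. Also $Z=\sum T_\alpha^\gamma(\psi_\alpha*W)+O(aw)$ in $C^s$. By \eqref{hom2} and \eqref{parametrix},
$$
W'_\gamma Z=W-\eta*W+O(aw)\quad\text{in }C^{s-2}.
$$
For $0\leq t\leq1$, the linearization of the Weyl tensor at $g-tZ$ differs from $W'_\gamma$ by $O(a)$ as a map $C^s\to C^{s-2}$. Consequently
$$
W(g-Z)=W-W'_\gamma Z+O(aw)=\eta*W+O(aw)\quad\text{in }C^{s-2}.
$$
Finally $W(g^+)=\Phi_*(e^{-\phi}W(g-Z))$ by conformal invariance. The bounds for the derivatives of $\eta*W$ give $\Phi_*(e^{-\phi}\eta*W)=\eta*W+O(aw)$ in $C^{s-2}(B(x,1))$. This proves \eqref{step3}.
\end{proof}

\section{Conformal flatness results}

\subsection{Weyl tensor}
Let $g$ be as in Theorem \ref{thm_flat}(a) or (b). In case (a) we may assume $2<p\leq3$, and in case (b) we put $p=2$. Rescale a small cube centered at $x_0$ to $[-30,30]^n$, and extend each component of $g$ by even reflections. The result is a periodic $W^{1,p}$ metric on $\R^n$ satisfying \eqref{elliptic} and
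$$
\norm g_{\mathrm{BMO}(\R^n)}\leq\eps,\qquad W(g)=0\ \text{ in }B_{30}.
$$
Here $\eps>0$ will be chosen small in terms of $n,p,\Lambda$, and all implicit constants depend only on $n,p,\Lambda$. In case (b) we also arrange that the modulus of continuity $\varpi$ of $g$ satisfies $\sum_{m\geq0}\varpi(2^{4-m})\leq\eps$. The $L^2$ norm over a period cell is denoted by $\norm\cdot_2$.

Fix a large integer $K$, and let $r_k=2^{k-K}$ for $0\leq k\leq K$. Let $\zeta\in C_c^\infty(B_1)$ be an even nonnegative mollifier, and write $\zeta_r=r^{-n}\zeta(\cdot/r)$ and $\eta_r=r^{-n}\eta(\cdot/r)$. Put $g_0=\zeta_{r_0}*g$. As long as Lemma \ref{lem_step} applies, define
$$
g_{k+1}(r_k\,\cdot)=\big(g_k(r_k\,\cdot)\big)^+ .
$$
All these metrics are periodic. We use the notation
\begin{gather*}
\abs u_{t,k}(x)=\norm{u(x+r_k\,\cdot)}_{C^t(B_4)},\qquad M_ku(x)=\fint_{B(x,8r_k)}u,\\
a_k=\abs{r_k\nabla g_k}_{s-1,k},\qquad w_k=\abs{W(g_k)}_{s-2,k},\\
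E_k=g_{k+1}-\eta_{r_k}*g_k,\qquad R_k=W(g_{k+1})-\eta_{r_k}*W(g_k).
\end{gather*}
By \eqref{step2}, the rescaled $C^s$ norm of $E_j$ on $B(y,r_j/2)$ is $\lesssim a_j(y')^2$ for every $y'$ in that ball. The same holds for $R_j$ in $C^{s-2}$, with $a_jw_j$ in place of $a_j^2$. Averaging in $y'$ gives
\begin{equation}\label{errors}
\begin{gathered}
\sup_{B(x,5r_j)}(\abs{E_j}+r_j\abs{\nabla E_j})\lesssim M_j(a_j^2)(x),\\
\abs{E_j}_{s,j+1}\lesssim M_{j+1}(a_j^2),\qquad\abs{R_j}_{s-2,j+1}\lesssim M_{j+1}(a_jw_j).
\end{gathered}
\end{equation}

Let $H_{j,k}=\eta_{r_j}*\dots*\eta_{r_{k-1}}$ for $j<k$, let $H_{k,k}=\delta_0$, and let $G_k=H_{0,k}*\zeta_{r_0}$. These kernels have integral one and are supported in $B_{r_k}$. Since $\abs{\hat\eta(\xi)}\leq1+C\abs\xi$, and $\abs{\hat\eta(\xi)}\leq1$ for large $\xi$, the products $\prod_i\hat\eta(r_i\xi)$ are uniformly bounded. The rapid decay of the last factor then yields
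\begin{equation}\label{kernels}
\abs{\nabla^mH_{j,k}}\leq C_mr_k^{-n-m}\quad(j<k),\qquad\abs{\nabla^mG_k}\leq C_mr_k^{-n-m}.
\end{equation}
Iterating the definitions of $E_k$ and $R_k$, we have
\begin{align*}
g_k&=G_k*g+\sum_{j<k}H_{j+1,k}*E_j,\\
W(g_k)&=H_{0,k}*W(g_0)+\sum_{j<k}H_{j+1,k}*R_j .
\end{align*}
Let $o_k(x)$ be the mean oscillation of $g$ on $B(x,8r_k)$. We use \eqref{errors} for the terms with $j=k-1$ and \eqref{kernels} for the others. This gives
\begin{align}
a_k+\abs{g_k-M_kg}&\lesssim o_k+\sum_{j<k}M_k(a_j^2),\label{rec_a}\\
w_k&\lesssim M_kw_0+\sum_{j<k}M_k(a_jw_j)\qquad(k\geq1).\label{rec_w}
\end{align}

\begin{lemma}\label{lem_carleson}
If $\eps$ is small enough, then $g_0,\dots,g_K$ are defined, satisfy \eqref{elliptic} with $2\Lambda$, and have $a_k\lesssim\eps$.
\end{lemma}

\begin{proof}
Let $N_k=\sup_x\sum_{j\leq k}M_k(a_j^2)(x)$. Suppose that $g_0,\dots,g_k$ are defined and that $N_j\leq\eps$ for $j<k$. By \eqref{rec_a} and a covering argument, $a_j+\abs{g_j-M_jg}\lesssim\eps$ for $j\leq k$. Hence Lemma \ref{lem_step} applies to $g_k$. To complete the induction we show that $N_k\lesssim\eps^2$.

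Put $u=g+\sum_{j<k}E_j$. For $l\leq k$,
$$
g_l=G_l*u+\sum_{j<l}(H_{j+1,l}-G_l)*E_j-\sum_{l\leq j<k}G_l*E_j .
$$
If $j+1<l$, then $H_{j+1,l}-G_l=H_{j+1,l}*(\delta_0-G_{j+1})$ satisfies \eqref{kernels} at scale $r_l$ with an additional factor $2^{j-l}$. In the last sum we let one derivative fall on $E_j$. With \eqref{errors} we obtain
$$
a_l\lesssim\abs{r_l\nabla G_l*u}_{s-1,l}+\sum_{j<k}2^{-\abs{j-l}}M_{\max(j,l)}(a_j^2).
$$
Let $B'$ be any ball of radius $8r_k$, and let $g_{2B'}$ be the mean of $g$ on $2B'$. On $B'$ the first term is unchanged if $u$ is replaced by $1_{2B'}(u-g_{2B'})$. For each $m\geq1$ the sum $\sum_l\abs{r_l\xi}^{2m}\abs{\hat G_l(\xi)}^2$ is bounded. We apply Sobolev embedding and Plancherel's theorem to the first term, and Young's inequality for sequences to the second. The result is
$$
\sum_{l\leq k}\int_{B'}a_l^2\lesssim\int_{2B'}\Big(\abs{g-g_{2B'}}^2+\Big|\sum_{j<k}E_j\Big|^2+\sum_{j<k}a_j^4\Big).
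$$
The first term contributes $O(\eps^2r_k^n)$ by the John--Nirenberg inequality. So does the third, by the induction hypothesis. For the second we use $\abs{E_i}\lesssim a_i^2$, \eqref{errors} and the symmetry of $M_j$:
\begin{align*}
\int_{2B'}\Big|\sum_{j<k}E_j\Big|^2&\lesssim\sum_{j<k}\int_{2B'}M_j(a_j^2)\sum_{i\leq j}a_i^2\\
&\leq\sum_{j<k}\int_{3B'}a_j^2\,M_j\Big(\sum_{i\leq j}a_i^2\Big)\leq\eps\sum_{j<k}\int_{3B'}a_j^2\lesssim\eps^2r_k^n .
\end{align*}
Thus $N_k\lesssim\eps^2$, and $N_k\leq\eps$ if $\eps$ is small.
\end{proof}

The bound $a_k\lesssim\eps$ alone would allow \eqref{rec_w} to lose a factor $(1+C\eps)^K$. We control this loss by weights. Let $\sigma=2-4/p$, so that $0\leq\sigma<1$.

\begin{lemma}\label{lem_weights}
There are periodic functions $v\geq1$ and $1\leq v_k\leq v^\sigma$, with $\norm v_2$ bounded independently of $K$, such that
\begin{equation}\label{weights}
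\sum_{k\geq j}M_k(a_kv_k)\lesssim\eps v_j,\qquad\sum_ka_k\lesssim\eps(1+\log v).
\end{equation}
\end{lemma}

\begin{proof}
In case (b), \eqref{rec_a} gives $\sup a_k\leq C\varpi(16r_k)+C\sum_{j<k}\sup a_j^2$. Since $\sum_{j<k}\varpi(16r_j)^2\leq\eps\varpi(16r_k)$, induction shows that $\sup a_k\leq2C\varpi(16r_k)$. We may take $v=v_k=1$.

In case (a), \eqref{rec_a} and the Poincar\'e inequality give
$$
\norm{a_k}_2\leq Cr_k\norm{\nabla g}_2+C\eps\sum_{j<k}\norm{a_j}_2 .
$$
By induction $\norm{a_k}_2\leq2Cr_k\norm{\nabla g}_2$. Hence, with $t_k=r_k^{1/2}$, the function $V=1+\sum_ka_k/(\eps t_k)$ is bounded in $L^2$ independently of $K$. Let $\mathcal M$ be the Hardy--Littlewood maximal operator and $A$ its norm on periodic $L^2$ functions. Following Rubio de Francia \cite{RdF}, put $v=\sum_{m\geq0}(2A)^{-m}\mathcal M^mV$. Then $v\geq V$, $\norm v_2\leq2\norm V_2$ and $\mathcal Mv\leq2Av$. We have
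$$
a_k\lesssim\eps\min(1,t_kv),
$$
and summation gives the second estimate in \eqref{weights}. Let $v_k=\min(v,t_k^{-1})^\sigma$. Since $M_kv\lesssim v$,
$$
M_k(a_kv_k)\lesssim\eps\,t_k^{-\sigma}\min(1,t_kv).
$$
As $0<\sigma<1$, the sum of the right hand side over all $k$ is $\lesssim\eps v^\sigma$. Its sum over $k\geq j$ is also $\lesssim\eps t_j^{-\sigma}$. This proves the first estimate.
\end{proof}

\begin{lemma}\label{lem_decay}
If $\eps$ is small enough, then $\max_k\norm{w_k}_{L^1(B_4)}\to0$ as $K\to\infty$.
\end{lemma}

\begin{proof}
Let $U_k=B_{20-16r_k}\supset B_4$. If $j<k$, the $8r_k$-neighborhood of $U_k$ lies in $U_j$. Consider the finite quantity $\mathcal I=\sum_k\int_{U_k}a_kv_kw_k$. We insert \eqref{rec_w}, move $M_k$ to the factor $a_kv_k$, and use \eqref{weights}. This gives
$$
\mathcal I\lesssim\eps\int_{U_0}v_0w_0+\eps\,\mathcal I .
$$
The last term can be absorbed. Since $\sigma/2+2/p=1$, H\"older's inequality shows that $\mathcal I\lesssim\norm v_2^\sigma\norm{w_0}_{L^{p/2}(B_{20})}$. By Lemma \ref{lem_mollify}, the last norm tends to zero. Finally $v_j\geq1$, so \eqref{rec_w} implies $\norm{w_k}_{L^1(U_k)}\lesssim\norm{w_0}_{L^1(B_{20})}+\mathcal I$.
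\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_flat}(a) and (b)]
The construction gives $g_k-Z_k=e^{\phi_k}\Phi_k^*g_{k+1}$, where on $B(x,r_k)$
$$
r_k^{-1}\abs{\Phi_k-\id}+\abs{D\Phi_k-I}\lesssim a_k(x),\qquad\abs{Z_k}\lesssim r_k^2w_k(x)\lesssim\eps .
$$
Let $F_k=\Phi_{k-1}\circ\dots\circ\Phi_0$. Then $\abs{F_k(x)-x}\leq C\eps r_k<r_k$, so these estimates apply at the points $F_k(x)$. By the chain rule and \eqref{weights},
$$
\norm{DF_K}\leq\prod_k(1+Ca_k)\lesssim v^{C\eps},
$$
where $\norm\cdot$ is the operator norm. If $C\eps\leq1/n$, the maps $F_K$ are therefore bounded in $W^{1,2n}(B_4)$.

For two inner products, let $d(\gamma,\gamma')$ be the logarithm of the ratio of the largest and smallest eigenvalues of $\gamma^{-1}\gamma'$. This is a distance on conformal classes, invariant under linear isomorphisms. The triangle inequality gives
$$
d(g_0,F_K^*g_K)\lesssim\sum_kr_k^2w_k ,
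$$
which tends to zero in $L^1(B_4)$ by Lemma \ref{lem_decay}.

Now let $K\to\infty$ along a subsequence. Then $g_0\to g$ a.e., and $F_K\to F$ uniformly on $B_4$ and weakly in $W^{1,2n}(B_4)$. Since $r_K=1$, the metrics $g_K$ are bounded in $C^s$, and we may assume that they converge in $C^4$ to a metric $g_\infty$. By Lemma \ref{lem_decay}, $W(g_\infty)=0$ in $B_4$. Put
$$
L_K=(g_\infty^{1/2}\circ F_K)\,DF_K\,g^{-1/2},\qquad L=(g_\infty^{1/2}\circ F)\,DF\,g^{-1/2}.
$$
We have $d(g,F_K^*g_\infty)\to0$ in measure, so $\norm{L_K}^n/\det L_K\to1$ in measure. The $L^{2n}$ bound then gives $\int_{B_4}(\norm{L_K}^n-\det L_K)\to0$. Lower semicontinuity of the norm and weak continuity of Jacobians imply $\int_{B_4}(\norm L^n-\det L)\leq0$. The integrand is nonnegative, so it vanishes a.e. Thus $F$ is quasiregular and $F^*g_\infty$ is a multiple of $g$ a.e.

The map $F$ is nonconstant because $\abs{F-\id}\leq1$. By Reshetnyak's theorem it is discrete, open and sense preserving \cite{Rickman}. If it took some value at two points, it would have positive degree in disjoint neighborhoods of both. The same would hold for $F_K$ with $K$ large, which is impossible for a homeomorphism. Hence $F$ is quasiconformal. The classical theorem provides an orientation preserving conformal chart for $g_\infty$ near $F(0)$, and its composition with $F$ solves \eqref{beltrami} near $0$.
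\end{proof}

\subsection{Cotton tensor}\label{sec_cotton}
Let $n=3$, so that $W=0$ in \eqref{structure}. We will use the embeddings $H^{1/2}\subset L^3$ and $L^{3/2}\subset H^{-1/2}$, together with
\begin{equation}\label{multiplier}
\norm{Yu}_{H^t(\R^3)}\lesssim(\norm Y_{L^\infty}+\norm{\nabla Y}_{L^3})\norm u_{H^t(\R^3)},\qquad\abs t\leq1 .
\end{equation}
For $t=0,1$ this follows from the H\"older and Sobolev inequalities, and the other cases follow by interpolation and duality. By density of test functions, $Y_mu\to Yu$ in $H^t$ whenever $Y_m\to Y$ in $W^{1,3}$ and the $Y_m$ are uniformly bounded.

It follows that an $H^{3/2}$ metric has $\omega\in H^{1/2}$ and $P\in H^{-1/2}$, and that these are the limits of the corresponding forms for mollified metrics. Hence $\cC^a=dP^a+\omega^{ab}\wedge P^b$ is a distribution. This is our definition of $\cC(g)$.

We need three known results. Here $Q$ is the unit cube, and $H^t(Q)$ is the space of restrictions to $Q$.

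\begin{prop}\label{prop_known}
\begin{enumerate}
\item[(a)] (\cite{CM}) There is a linear operator $\cT$ on differential forms, bounded from $H^t(Q)$ to $H^{t+1}(Q)$ for all $t\in\R$, with $d\cT+\cT d=\id$ on forms of positive degree.
\item[(b)] (\cite{BB}, see also \cite{BVS}) For each $1$-form $\varphi\in W_0^{1,3}(Q)$ there is a $1$-form $Y\in W_0^{1,3}(Q)$ with $dY=d\varphi$ and $\norm Y_{L^\infty}+\norm Y_{W^{1,3}}\lesssim\norm\varphi_{W^{1,3}}$.
\item[(c)] (\cite{MRV}) A nonconstant quasiregular map in dimension $n\geq3$ whose dilatation tensor $J_f^{-2/n}Df^tDf$ is in VMO is a local homeomorphism.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm_flat}(c)]
The $L^3$ norm and the Gagliardo $H^{1/2}$ seminorm of $\nabla g$ are invariant under dilations of $g$. After rescaling a small cube to $Q$, we may thus assume that
$$
\norm{\nabla g}_{L^3(Q)}+\norm\omega_{H^{1/2}(Q)}+\norm P_{H^{-1/2}(Q)}\leq\eps .
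$$
Given functions $\beta_a\in H^{1/2}(Q)$, put $\beta=\beta_a\theta^a$ and
\begin{gather*}
\tilde\omega^{ab}=\omega^{ab}+\beta_b\theta^a-\beta_a\theta^b,\\
V^a(\beta)=P^a-\omega^{ab}\beta_b+\beta_a\beta-\tfrac12\beta_b\beta_b\theta^a,\qquad S^a=V^a(\beta)-d\beta_a .
\end{gather*}
These forms satisfy
\begin{gather}
d\theta^a+\tilde\omega^{ab}\wedge\theta^b+\beta\wedge\theta^a=0,\qquad d\beta=\theta^a\wedge S^a,\label{weyl1}\\
d\tilde\omega^{ab}+\tilde\omega^{ac}\wedge\tilde\omega^{cb}=\theta^a\wedge S^b-\theta^b\wedge S^a,\label{weyl2}\\
dS^a=\cC^a+\beta\wedge S^a-\tilde\omega^{ab}\wedge S^b .\label{weyl3}
\end{gather}
For smooth data, \eqref{weyl1} and \eqref{weyl2} follow by substitution in \eqref{structure}. To get \eqref{weyl3}, apply $D$ to the definition of $S^a$, use $D^2\beta_a=(\theta^a\wedge P^b-\theta^b\wedge P^a)\beta_b$, and eliminate $D\beta_a$ by the same definition. The general case follows by approximation.

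The embeddings above show that $(\beta_a)\mapsto(\cT V^a(\beta))$ is a contraction on a ball of radius $C\eps$ in $H^{1/2}(Q)$. Let $\beta$ be its fixed point. Then $S=V-d\cT V=\cT dS$. Since $\cC=0$, \eqref{weyl3} reads $dS=\Xi\wedge S$ with $\norm\Xi_{H^{1/2}(Q)}\lesssim\eps$.

We claim that $S=0$. Extend $S$ and $\Xi$ to $\R^3$ with comparable norms. By \eqref{multiplier}, the pairing $\ell(Y)=\int\Xi\wedge S\wedge Y$ is defined for bounded $1$-forms $Y\in W_0^{1,3}(Q)$, and
$$
\abs{\ell(Y)}\lesssim\eps\norm S_{H^{-1/2}(Q)}(\norm Y_{L^\infty}+\norm Y_{W^{1,3}}).
$$
Let $\varphi$ be a test $1$-form in $Q$, and choose $Y$ by Proposition \ref{prop_known}(b). The form $\varphi-Y$ is closed and bounded. By dilation and mollification it is a $W^{1,3}$ limit of uniformly bounded closed test forms in $Q$. Since $\Xi\wedge S=dS$ in $Q$, the functional $\ell$ vanishes on these. Thus $\ell(\varphi)=\ell(Y)$. As $H^{3/2}\subset W^{1,3}$, we obtain
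$$
\norm S_{H^{-1/2}(Q)}\lesssim\norm{dS}_{H^{-3/2}(Q)}\lesssim\eps\norm S_{H^{-1/2}(Q)},
$$
which proves the claim.

Let $\Gamma=\tilde\omega+\beta I$. Then $\norm\Gamma_{L^3}\lesssim\eps$, and \eqref{weyl1}, \eqref{weyl2} become
$$
d\theta+\Gamma\wedge\theta=0,\qquad d\Gamma+\Gamma\wedge\Gamma=0,\qquad d\beta=0 .
$$
The equation $U=I+\cT(U\Gamma)$ has a matrix solution with $\norm{U-I}_{H^1(Q)}\lesssim\eps$. The form $e=U\Gamma-dU\in L^2$ satisfies $e=\cT de$ and $de=-e\wedge\Gamma$. Since $L^{6/5}\subset H^{-1}$, we get $\norm e_{L^2}\lesssim\eps\norm e_{L^2}$. Hence $dU=U\Gamma$.

Write $\beta=du$ with $u\in W^{1,3}$. All powers of $e^{\pm u}$ are locally integrable, and $d(UU^t)=2\beta\,UU^t$. Thus $e^{-2u}UU^t$ is a constant matrix. It is invertible because $U$ is close to $I$ in $L^2$. Multiplying $U$ on the left by a constant matrix, we may assume that $e^{-u}U$ is orthogonal. This Sobolev map has constant determinant, which we may take to be one. Finally $d(U\theta)=U(\Gamma\wedge\theta+d\theta)=0$, so $U\theta=df$ for some $f\in W^{1,6}$. Then $Df^tDf=e^{2u}g$ and $J_f>0$ a.e. By Proposition \ref{prop_known}(c), $f$ is a local homeomorphism.
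\end{proof}

\section{Counterexamples}

Write $x=(y,z)\in\R^{n-1}\times\R$ and $B=B_1$. Choose $\chi\in C_c^\infty(B_2)$ with $0\leq\chi\leq1$ and $\chi=1$ near $\overline B$. Choose also $0\leq\varphi\in C_c^\infty(B_{1/4})$ with $\int\varphi=1+\int\chi$. The map
$$
F_0(y,z)=\Big(y,\ z-\int_{-\infty}^z\varphi(y,t)\,dt\Big)
$$
has Jacobian $1-\varphi$. It is a local diffeomorphism near $\partial B$, but $\int_BJ_{F_0}<0$. We first replace its interior by a local diffeomorphism together with finitely many small sheared copies of $F_0$.

\begin{lemma}\label{lem_wrinkle}
There are $0<\lambda<1/8$, an integer $N$ with $N\lambda^n>1$, and smooth maps
$$
\sigma_i(y,z)=(y_i+\lambda y,\ \lambda z+k_i(y)),\qquad\abs{y_i}<1/4,\quad1\leq i\leq N,
$$
with the following property. For every sufficiently small $\kappa>0$ there are similarities $s_i(x)=x_i+\kappa x$, with the balls $s_i(B_2)\Subset B$ disjoint, and a smooth map $F_1:\R^n\to\R^n$ such that
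\begin{enumerate}
\item[(a)] $F_1=F_0$ near $\partial B$, and $F_1(\overline B)\subset\{\abs y\leq1\}$;
\item[(b)] $F_1\circ s_i=\sigma_i\circ F_0$ near $\overline B$;
\item[(c)] $J_{F_1}>0$ on the compact set $\Omega=\overline B\setminus\bigcup_is_i(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho(y)=\int\varphi\,dz$ and $\tau(y)=\int(\varphi-\chi)\,dz$, so that $\int\tau=1$. For $h>0$, let $y_1,\dots,y_N$ list the points $\lambda hm$, $m\in\mathbb Z^{n-1}$, each repeated $\lfloor h^{n-1}\rho(\lambda hm)/\lambda\rfloor$ times. Uniformly in $y$,
\begin{equation}\label{riemann}
\begin{aligned}
\lambda\sum_i\tau\Big(\frac{y-y_i}\lambda\Big)&=\rho(y)\sum_mh^{n-1}\tau\Big(\frac y\lambda-hm\Big)+O_h(\lambda)\\
&=\rho(y)+O(h)+O_h(\lambda).
\end{aligned}
\end{equation}
Choose distinct $z_i\in(-1/4,1/4)$, and put $x_i=(y_i,z_i)$ and $e_i(y,z)=x_i+(\lambda y,\nu z)$. For small $\nu>0$ the ellipsoids $e_i(B_2)$ are disjoint and lie in $\{\abs y<1/2,\ \abs z<1/4\}$. Fix $\vartheta\in C_c^\infty(1/4,1/2)$ with integral one, and define
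$$
J=1+\sum_i\Big(\frac\lambda\nu(\chi-\varphi)-\chi\Big)\circ e_i^{-1}+\vartheta(z)q(y),
$$
where $q$ is determined by $\int(J-1)\,dz=-\rho$. The function $q$ is smooth and supported in $\{\abs y\leq1/2\}$. By \eqref{riemann} it is $O(h)+O_h(\lambda)+O(N\nu)$. We choose $h$, $\lambda$ and $\nu$ small, in this order, so that $\abs{\vartheta q}<1$. Then $J>0$ outside $\bigcup_ie_i(B)$.

The map $F(y,z)=(y,z+\int_{-\infty}^z(J(y,t)-1)\,dt)$ has Jacobian $J$. It equals $F_0$ outside the cylinder $\{\abs y\leq1/2,\ \abs z\leq1/2\}\subset B$. Near $\overline B$, the last component of $F\circ e_i$ has $z$-derivative $\lambda(1-\varphi)$. Hence $F\circ e_i=\sigma_i\circ F_0$ there, for a suitable $k_i\in C^\infty(\R^{n-1})$. Since the integral of a Jacobian depends only on boundary values,
$$
\int_BJ_{F_0}=\int_BJ>\sum_i\int_{e_i(B)}J=N\lambda^n\int_BJ_{F_0}.
$$
The left hand side is negative, so $N\lambda^n>1$.

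Let $\kappa<\min(\lambda,\nu)$, and let $\Theta_0$ be the time one flow of the vector field $\chi\cdot(y\log(\kappa/\lambda),z\log(\kappa/\nu))$. It equals $e_i^{-1}\circ s_i$ near $\overline B$. Let $\Theta$ be $e_i\circ\Theta_0^{-1}\circ e_i^{-1}$ on each $e_i(B_2)$ and the identity elsewhere. Then $\Theta\circ s_i=e_i$ near $\overline B$, and $F_1=F\circ\Theta$ has the required properties.
\end{proof}

The maps $\sigma_i$ are not conformal, so a direct iteration of Lemma \ref{lem_wrinkle} need not have bounded distortion. However, their nonlinear parts stay bounded under composition. Their linear parts are limits of similarities of the metrics $\gamma_\mu=\abs{dy}^2+\mu^2dz^2$ as $\mu\to0$, and a small perturbation will make them exact similarities.

\begin{proof}[Proof of Theorem \ref{thm_example}]
Apply Lemma \ref{lem_wrinkle} with $\kappa$ so small that $N\kappa^{n-p}<1$. The self-similar Cantor set $\Sigma$ generated by the $s_i$ has dimension $\log N/\log(1/\kappa)<n-p$.

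Let $m_j=2\lambda^{-1}\max_i\sup_{\abs y\leq2}\abs{\nabla^jk_i}$. Let $\mathcal S$ be the set of smooth functions $b$ on $\{\abs y\leq2\}$ with
$$
b(0)=0,\qquad\nabla b(0)=0,\qquad\abs{\nabla^jb}\leq m_j\quad(j\geq2),
$$
and write $S_b(y,z)=(y,z+b(y))$. For $b\in\mathcal S$ and each $i$, decompose
$$
\lambda^{-1}\big(k_i(y)+b(y_i+\lambda y)\big)=c+\xi\cdot y+b_i(y),\qquad b_i(0)=0,\quad\nabla b_i(0)=0 .
$$
Here $c$ and $\xi$ are bounded uniformly in $b$ and $i$. Moreover $b_i\in\mathcal S$, because $\abs{\nabla^jb_i}\leq m_j/2+\lambda^{j-1}m_j\leq m_j$ for $j\geq2$. Define the affine maps
$$
A^\mu_{b,i}(x)=(y_i,\lambda c)+\lambda\exp\begin{pmatrix}0&-\mu^2\xi\\ \xi^t&0\end{pmatrix}x .
$$
For $\mu=0$ we have $S_b\circ\sigma_i=A^0_{b,i}\circ S_{b_i}$. For $\mu>0$ the matrix in the exponential is skew with respect to $\gamma_\mu$. Thus $A^\mu_{b,i}$ is an orientation preserving similarity of $\gamma_\mu$ with ratio $\lambda$. Put
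$$
G_b=S_b\circ F_1+\sum_i\Big(\chi\cdot\big((A^\mu_{b,i}-A^0_{b,i})\circ S_{b_i}\circ F_0\big)\Big)\circ s_i^{-1}.
$$
As $\mu\to0$ the sum tends to zero in $C^1$, uniformly in $b$, while $S_b\circ F_1$ has Jacobian $J_{F_1}$. We can therefore fix $\mu>0$ such that $J_{G_b}\geq c_0>0$ on $\Omega$ for all $b\in\mathcal S$. The maps $G_b$ are bounded in each $C^j(\Omega)$, uniformly in $b$. Near $\partial B$ we have $G_b=S_b\circ F_0$, and Lemma \ref{lem_wrinkle}(b) gives
\begin{equation}\label{matching}
G_b\circ s_i=A^\mu_{b,i}\circ S_{b_i}\circ F_0=A^\mu_{b,i}\circ G_{b_i}\quad\text{near }\partial B .
\end{equation}

For finite words $I$ in the letters $1,\dots,N$, define recursively
$$
s_{Ii}=s_I\circ s_i,\qquad b_{Ii}=(b_I)_i,\qquad A_{Ii}=A_I\circ A^\mu_{b_I,i},
$$
starting from $s_\emptyset=\id$, $b_\emptyset=0$ and $A_\emptyset(y,z)=(y,\mu z)$. Then $A_I$ is a similarity of ratio $\lambda^{\abs I}$ from $\gamma_\mu$ to the Euclidean metric. The sets $s_I(\Omega)$ cover $\overline B\setminus\Sigma$, and we define $f$ by
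$$
f\circ s_I=A_I\circ G_{b_I}\quad\text{on }\Omega .
$$
By \eqref{matching}, $f$ is a smooth local diffeomorphism on $B\setminus\Sigma$. It is bounded, since $\abs{A_{Ii}(0)-A_I(0)}\leq C\lambda^{\abs I}$. On the other hand, for every $I$,
\begin{equation}\label{infinite}
\int_{s_I(B)\setminus\Sigma}J_f\geq\mu c_0\abs\Omega\,\lambda^{n\abs I}\sum_{m\geq0}(N\lambda^n)^m=\infty .
\end{equation}

Let $g=J_f^{-2/n}Df^tDf$. On $\Omega$, the matrix $g\circ s_I$ is the determinant one normalization of $G_{b_I}^*\gamma_\mu$. Hence $g$ satisfies \eqref{elliptic}, and $\abs{\nabla^jg}\leq C_j\kappa^{-j\abs I}$ on $s_I(\Omega)$. It follows that
$$
\int_{B\setminus\Sigma}\big(\abs{\nabla g}^p+\abs{\nabla^2g}^{p/2}\big)\leq C\sum_{m\geq0}(N\kappa^{n-p})^m<\infty .
$$
Almost every line parallel to a coordinate axis misses $\Sigma$, so $g\in W^{1,p}(B)\cap W^{2,p/2}(B)$. Off $\Sigma$ the metric is smooth, and $f$ provides conformal charts. If $n\geq4$, then \eqref{divform} shows that $W(g)$ is an $L^1$ function. It vanishes off $\Sigma$, so it vanishes as a distribution. This proves (a).

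Suppose that $u$ is a nonconstant $W^{1,n}$ solution of \eqref{beltrami} on a ball $U\subset B$ containing a point $x_0\in\Sigma$. Then $u$ is quasiregular, hence continuous and discrete. Locally in $U\setminus\Sigma$, the composition of $u$ with the inverse of $f$ is a nonconstant $1$-quasiregular map. By the Liouville theorem of Gehring and Reshetnyak, such a map is a M\"obius transformation when $n\geq3$ (see \cite{IM}). Since $U\setminus\Sigma$ is connected, there is a single M\"obius transformation $T$ with $f=T\circ u$ on $U\setminus\Sigma$. As $f$ is bounded, $u(x_0)$ is not the pole of $T$. Thus $J_f$ is integrable near $x_0$, which contradicts \eqref{infinite}. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sharp}]
If $p\geq n$, then $W^{1,p}\subset W^{1,n}\subset\mathrm{VMO}$ by the Poincar\'e inequality, and Theorem \ref{thm_flat}(a) applies. If $p<n$, Theorem \ref{thm_example} gives a counterexample.
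\end{proof}

\appendix

\section{Mollification lemma}

We prove the commutator estimate of Friedrichs type that was used in Lemma \ref{lem_decay}.

\begin{lemma}\label{lem_mollify}
Let $2\leq p<\infty$, and let $g\in W^{1,p}(B_{30})$ be a metric with $W(g)=0$. As $r\to0$, the functions
$$
w^r(x)=\norm{W(\zeta_r*g)(x+r\,\cdot)}_{C^3(B_4)}
$$
tend to zero in $L^{p/2}(B_{20})$.
\end{lemma}

\begin{proof}
Fix $x$. Let $\gamma$ be the mean of $g$ over $B(x,5r)$, and write $g(x+rz)=\gamma+rh_r(z)$ for $z\in B_5$. With the notation of \eqref{divform}, put
$$
\mathcal N_r(h)=\partial\Big(\frac{\mathcal A(\gamma+rh)-\mathcal A(\gamma)}r\,\partial h\Big)+\mathcal Q(\gamma+rh)(\partial h,\partial h).
$$
The linear term $\partial(\mathcal A(\gamma)\partial g)$ commutes with convolution, and $\zeta_r*W(g)=0$. Therefore
$$
W(\zeta_r*g)(x+r\,\cdot)=\mathcal N_r(\zeta*h_r)-\zeta*\mathcal N_r(h_r)\quad\text{on }B_4 .
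$$
The difference quotient of $\mathcal A$ is $O(\abs h)$, and each derivative of $r\,\zeta*h_r$ is bounded by \eqref{elliptic}. Both terms on the right are thus $O(\norm{h_r}_{W^{1,2}(B_5)}^2)$ in $C^3(B_4)$. By the Poincar\'e inequality,
\begin{equation}\label{domination}
w^r(x)\lesssim\fint_{B(x,5r)}\abs{\nabla g}^2 .
\end{equation}

Let $x$ be an $L^2$ Lebesgue point of $g$ and $\nabla g$. Then $\gamma\to g(x)$, and $h_r$ tends in $W^{1,2}(B_5)$ to the linear function $l(z)=\nabla g(x)z$. Since $\zeta$ is even, $\zeta*l=l$. Hence $\mathcal N_r(\zeta*h_r)$ and $\zeta*\mathcal N_r(h_r)$ both converge in $C^3(B_4)$ to the constant
$$
\partial\big((\mathcal A'(g(x))l)\,\partial l\big)+\mathcal Q(g(x))(\partial l,\partial l).
$$
Thus $w^r\to0$ a.e. The right hand side of \eqref{domination} converges in $L^{p/2}(B_{20})$, so the lemma follows from Vitali's convergence theorem.
\end{proof}

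\end{document}
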